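# Entropy and Density Estimation for Sparse Bayesian Networks Are Computationally Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimating the entropy and the probability mass function of a fully observed Bayesian network from independent samples. For bounded in-degree, polynomially many samples suffice, but it has been open whether polynomial time does. We show that it does not, assuming the hardness of learning with errors and the existence of indistinguishability obfuscation. The result holds for binary networks of in-degree two, even if the skeleton has maximum degree three and is given to the estimator. For networks with $n$ nodes and any $\delta>0$, no efficient algorithm estimates the entropy within $n^{1-\delta}$ bits. Consequently, no efficient algorithm returns an efficiently computable mass function, of any form, that is within Kullback–Leibler divergence $n^{1-\delta}$ or total variation distance $1-1/\mathrm{poly}(n)$ of the truth. For the same networks, an accurate unnormalized model can be learned in polynomial time. The proof constructs two families of networks whose samples are computationally indistinguishable, although they have different numbers of independent random nodes.

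*Key words*: Bayesian networks, computational lower bounds, density estimation, entropy estimation, improper learning, learning with errors.

## 1 Introduction

Assigning a probability to an observation is a basic use of a Bayesian network, and it underlies model comparison, anomaly detection and compression. It is easy once the order in which the variables were generated is known, because the likelihood then splits into small conditional tables. When the order is unknown, a network of bounded in-degree can still be estimated from polynomially many observations (Höffgen, 1993; Canonne et al., 2017). However, the known general procedures take exponential time; see Abbeel et al. (2006) and, recently, Canonne et al. (2026).

We prove, under two cryptographic assumptions, that no polynomial-time procedure exists. The estimator may return any circuit that computes a mass function, which is the *evaluator* model of Kearns et al. (1994). The result follows from a stronger statement about a single number: the entropy of a network with $n$ binary nodes cannot be efficiently estimated within $n^{1-\delta}$ bits. For comparison, the constant estimate $n/2$ has error at most $n/2$.

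Efficient estimators are known for in-degree one (Chow and Liu, 1968; Bhattacharyya et al., 2023) and for a given directed graph (Dasgupta, 1997). They are also known when the skeleton is given and is a tree (Choo et al., 2024) or a chordal graph (Bhattacharyya et al., 2024b). Abbeel et al. (2006) learn positive models of bounded degree as factor graphs, without computing the normalizing constant.

The existing NP-hardness results concern finding a network of optimal score or with few parameters (Chickering, 1996; Dasgupta, 1999; Chickering et al., 2004; Bhattacharyya et al., 2024a). They constrain the form of the output. As Choo et al. (2024) point out, hardness of exact structure recovery does not imply hardness of approximating the distribution. Kearns et al. (1994) give lower bounds that do not constrain the output, but their distributions are generated by computations with unobserved intermediate values. In a fully observed network, every random bit and every intermediate value appears in the data. Table 1 places our result among these.

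| In-degree | Information given | Density estimation | Reference |
|---|---|---|---|
| 1 | none | polynomial time | Chow and Liu (1968) |
| bounded | directed graph | polynomial time | Dasgupta (1997) |
| bounded | tree skeleton | polynomial time | Choo et al. (2024) |
| bounded | chordal skeleton | polynomial time | Bhattacharyya et al. (2024b) |
| **2** | **skeleton of degree at most 3** | **hard** | **Theorem 2** |

Table 1: Complexity of density estimation for fully observed Bayesian networks. The last row holds under Conditions 1 and 2.

Since no value can be hidden, our construction hides the order in which values are computed. A particular bit is a fair coin in one family of networks and a function of earlier nodes in the other. The equation that defines it in the second family also holds, with overwhelming probability, in the first. There it is implied by the other equations, through a secret lattice relation.

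Section 2 defines the networks and shows what can be learned about them. Section 3 constructs the two families, and Section 4 states the assumptions and the lower bounds. All proofs are in the supplementary material that follows the references.

*Notation.* Write $[r]=\{1,\ldots,r\}$. Logarithms are to base two, $H(P)$ is the Shannon entropy, and $d_{\rm TV}$ is total variation distance. A function of $\lambda$ is *negligible* if it is $O(\lambda^{-c})$ for every $c>0$. For sequences of random strings indexed by $\lambda$, we write $Y\approx Y'$ if every polynomial-size circuit family accepts $Y$ and $Y'$ with probabilities whose difference is negligible.

## 2 Bayesian network framework

### 2.1 Model

A Bayesian network on $\{0,1\}^n$ consists of a directed acyclic graph and a conditional distribution for each node given its parents. Its law is the product of these conditional distributions. Its *skeleton* is the underlying undirected graph. Our lower bounds hold already for the following subclass.

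**Definition 1 (Coin-and-gate networks).** The class $\mathcal B_n$ consists of the Bayesian networks on $\{0,1\}^n$ whose skeleton has maximum degree at most three and in which every node is one of two types. A *coin* has no parents and is uniform on $\{0,1\}$. A *gate* has at most two parents and is a Boolean function of them.

A gate may be constant or may ignore a parent. The law $P$ of such a network is uniform on the strings that satisfy all the gates. Hence

$$H(P)=\text{number of coins},\qquad P(x)=2^{-H(P)}\ \text{ on the support of }P. \tag{1}$$

An estimator receives the skeleton $\Gamma$ and independent observations $X_1,\ldots,X_m$ from $P$. We call it *efficient* if both $m$ and its running time are polynomial in $n$. It may be randomized.

### 2.2 Relationship to undirected models

If the edge directions were given, one could find $H(P)$ from $O(\log n)$ observations by counting the parentless nodes that vary in the sample. Without the directions, the entropy is still determined by a small sample, and an undirected description of $P$ is easy to learn.

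Let $\widetilde H$ be the least number of coins among the networks in $\mathcal B_n$ with skeleton $\Gamma$ whose support contains the sample. Let $T$ be the set of strings whose restriction to each closed neighbourhood of $\Gamma$ occurs in the sample.

**Proposition 1.** *Let $P$ be the law of a network in $\mathcal B_n$.*

*(i) $\mathbb P\{\widetilde H\ne H(P)\}\le 2^{6n-m}$.*

*(ii) The uniform distribution $U_T$ on $T$ satisfies $\mathbb E\,d_{\rm TV}(P,U_T)\le 16n/m$.*

See Section A.1 for the proof. The distribution $U_T$ is a factor graph with factors on at most four variables, and these factors can be read off the data. What remains is its normalizing constant $|T|$, which is essentially $2^{H(P)}$. Part (i) also shows that a lower bound must rest on a complexity assumption, since $\widetilde H$ is computable in polynomial time if $\mathrm P=\mathrm{NP}$.

## 3 Two families of networks

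### 3.1 Networks with redundant rules

It is convenient to describe a computation that can be carried out in several orders.

**Definition 2 (Rules and schedules).** A *rule system* consists of *registers*, each holding a bit string of fixed length, and *rules*. Each rule is a Boolean circuit that computes a value for one register from some of the other registers. A *schedule* orders the registers and fills each of them in one of two ways. It either applies one rule whose inputs are earlier registers, or sets each bit of the register to zero or to a fresh fair coin.

**Proposition 2.** *From a rule system one can construct in polynomial time a graph $\Gamma$ and a circuit $\Phi$ with the following property. For every schedule there is a coin-and-gate network with skeleton $\Gamma$, whose coins are those of the schedule, and whose vector of node values is $\Phi$ applied to the register values.*

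The proof is in Section A.2. Neither $\Gamma$ nor $\Phi$ depends on the schedule. An observer therefore learns about the schedule only through the distribution of the register values.

### 3.2 A function with two modes

Let $\lambda$ be a security parameter. Let $k=k(\lambda)\le\lambda$ be an efficiently computable integer with $k/\log\lambda\to\infty$, and let $\chi$ be an efficiently samplable distribution on the integers in $[-\lambda,\lambda]$. Put

$$q=2^k,\qquad B=2^{\lfloor k/2\rfloor},\qquad L=\lambda k,\qquad N=(\lambda+1)k+2\lambda .$$

Arithmetic is in $\mathbb Z_q$, and $\operatorname{msb}(v)$ is the leading bit of the $k$-bit representation of $v\in\mathbb Z_q$. Let $G=I_\lambda\otimes(1,2,\ldots,2^{k-1})$, with columns $g_1,\ldots,g_L$. The map $d\mapsto Gd$ is a bijection from $\{0,1\}^L$ to $\mathbb Z_q^\lambda$, and we write $G^{-1}$ for its inverse. For a vector or matrix $v$ with $\lambda+1$ rows, $\overline v$ denotes the first $\lambda$ rows and $\underline v$ the last row.

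A *public key* is $\mathrm{pk}=(A,y_0,\ldots,y_L)$, where $A\in\mathbb Z_q^{(\lambda+1)\times N}$ and $y_l\in\mathbb Z_q^{\lambda+1}$. An *input* is $x=(K_l,d_l)_{l=0}^L$, where $K_l\in\mathbb Z_q^N$ and $d_l\in\{0,1\}$. With $d=(d_1,\ldots,d_L)^\top$, define

$$R=\sum_{l=0}^L(AK_l+d_ly_l),\qquad h(x)=\big(\overline R+Gd,\ \operatorname{msb}(\underline R)\oplus d_0\big). \tag{2}$$

We write values of $h$ as $u=(\overline u,\underline u)\in\mathbb Z_q^\lambda\times\{0,1\}$. Let $\mu$ be the law of $x$ under which all entries are independent, those of the $K_l$ being uniform on $\{0,\ldots,B-1\}$ and the $d_l$ being fair bits.

Keys are generated in a mode $b\in\{0,1\}$. In both modes, draw $\overline A$ uniformly, draw $s_0,\ldots,s_L$ independently and uniformly from $\{0,1\}^N$, and put $\overline y_l=\overline As_l$. The modes differ in the last row.

- *Mode 0.* Draw $\underline A$ uniformly and put $\underline y_l=\underline As_l$ for all $l$.
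- *Mode 1.* Draw $t$ uniformly from $\mathbb Z_q^\lambda$. Draw the entries of $e\in\mathbb Z^N$ and $e_0',\ldots,e_L'$ independently from $\chi$. Put

$$\underline A=t^\top\overline A+e^\top,\qquad \underline y_0=t^\top\overline y_0+e_0'+q/2,\qquad \underline y_l=t^\top(\overline y_l+g_l)+e_l'\quad(l\in[L]). \tag{3}$$

Given the $s_l$ and a target $u$, the following randomized procedure $\mathrm{Inv}_b(u)$ produces an input.

1. Draw $M_0,\ldots,M_L$ independently and uniformly from $\{0,\ldots,B-1\}^N$.
2. Put $d=G^{-1}\big(\overline u-\overline A\sum_lM_l\big)$.
3. In mode 0, put $d_0=\underline u\oplus\operatorname{msb}\big(\underline A\sum_lM_l\big)$. In mode 1, let $d_0$ be a fair coin.
4. Put $K_l=M_l-d_ls_l$ for all $l$, and return $x=(K_l,d_l)_{l=0}^L$.

**Proposition 3.** *There is a negligible function $\epsilon(\lambda)$ such that the following holds for every key of mode 0, and for every key of mode 1 in which $t$ has an odd entry. If $x\sim\mu$, $u=h(x)$ and $x'=\mathrm{Inv}_b(u)$, then the laws of $(u,x)$ and $(u,x')$ are within total variation distance $\epsilon(\lambda)$.*

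Section A.3 contains the proof. Thus both procedures sample almost exactly from the conditional law of $x$ given $h(x)$, but $\mathrm{Inv}_1$ uses one more coin than $\mathrm{Inv}_0$.

**Remark 1.** The ingredients of $h$ come from lattice cryptography. Steps 1, 2 and 4 use the trapdoor of Micciancio and Peikert (2012), with masking as in Lyubashevsky and Wichs (2015). The row (3) has the form of a ciphertext in the dual encryption scheme of Gentry et al. (2008). Indistinguishable keys that lose different amounts of information were introduced by Peikert and Waters (2008).

### 3.3 The networks

Let $D$ be a circuit of size polynomial in $\lambda$ that maps a bit string $\tau$ to a target $u$. It will be chosen in Section 4.2. We want a network that draws $\tau$ uniformly and computes $x=\mathrm{Inv}_b(D(\tau))$. A direct implementation would display both $M_l$ and $K_l$, and so reveal $s_l$. We avoid this by placing each intermediate value in a public list of candidates, all of which appear in the network.

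Fix $l\in\{0,\ldots,L\}$ and a row $i\in[\lambda+1]$. Write each $r\in[kN]$ as $r=p(r)N+j(r)$, with $0\le p(r)<k$ and $j(r)\in[N]$. Let $c_r$ equal $2^{p(r)}$ if the binary digit of $A_{i,j(r)}$ in position $p(r)$ is one, and let $c_r=0$ otherwise. Then $\sum_rc_rv_{j(r)}=(Av)_i$ for every $v\in\mathbb Z_q^N$. Define subsets of $\mathbb Z_q$ by $\Sigma_0=\{0\}$ and

$$\Sigma_r=\big\{(y_{l,i}\bmod 2^{p(r)})+2^{p(r)}\gamma:\ \gamma=0,\ldots,2N\big\},\qquad r\in[kN].$$

We suppress the dependence of $c_r$ and $\Sigma_r$ on $(l,i)$. Note that $y_{l,i}\in\Sigma_{kN}$.

The registers are $\tau$, $u$, $d$ and $d_0$, together with registers $V$ and $W$ whose intended values are

$$V^l_{j,z}=K_{l,j}+zd_l,\qquad W^{l,i}_{r,\sigma}=\sum_{r'=1}^rc_{r'}K_{l,j(r')}+\sigma d_l. \tag{4}$$

Here $j\in[N]$, $z\in\{0,1\}$, $0\le r\le kN$ and $\sigma\in\Sigma_r$. The pairs $(V^l_{j,0},V^l_{j,1})$ resemble the wire labels with a common offset of Kolesnikov and Schneider (2008). The rules are as follows. In (R5) and (R6), $R$ stands for the vector with entries $R_i=\sum_lW^{l,i}_{kN,y_{l,i}}$.

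- (R1) $u\leftarrow D(\tau)$.
- (R2) $V^l_{j,1}\leftarrow V^l_{j,0}+d_l$, and $V^l_{j,0}\leftarrow V^l_{j,1}-d_l$.
- (R3) $W^{l,i}_{0,0}\leftarrow0$, and $W^{l,i}_{r,\sigma+c_rz}\leftarrow W^{l,i}_{r-1,\sigma}+c_rV^l_{j(r),z}$ whenever $\sigma\in\Sigma_{r-1}$ and $\sigma+c_rz\in\Sigma_r$.
- (R4) $W^{l,i}_{r,\sigma}\leftarrow\sum_{r'\le r}c_{r'}V^l_{j(r'),0}+\sigma d_l$.
- (R5) $d\leftarrow G^{-1}(\overline u-\overline R)$.
- (R6) $d_0\leftarrow\underline u\oplus\operatorname{msb}(\underline R)$.

This rule system has polynomial size and depends only on $(\mathrm{pk},D)$.

**Proposition 4.** *From $(\mathrm{pk},D)$ one can construct in polynomial time a graph $\Gamma$ and a circuit $\Psi$ with the following property. If the key has mode $b$, there is a coin-and-gate network with skeleton $\Gamma$ whose law is that of $\Psi(\tau,x)$, where $\tau$ is uniform and $x=\mathrm{Inv}_b(D(\tau))$. Writing $|\tau|$ for the length of $\tau$, its entropy is*

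$$|\tau|+(L+1)N\lfloor k/2\rfloor+b. \tag{5}$$

See Section A.4 for the proof. The secret vectors $s_l$ enter only through the schedule.

## 4 Hardness of estimation

### 4.1 General approach

By (5), the entropies in the two modes differ by one bit. To show that the samples do not reveal the mode, we simulate them from the public key alone. The network draws $\tau$ first and then inverts $h$. The simulator draws $x\sim\mu$ first and then produces a random-looking $\tau$ with $D(\tau)=h(x)$. This requires a special circuit $D$, and it is the only place where obfuscation is used. Independent copies of the network then enlarge the entropy gap.

### 4.2 Simulation of the sample

**Condition 1 (Learning with errors).** There exist $k$ and $\chi$ as in Section 3.2 such that, for every polynomially bounded $w=w(\lambda)$,

$$(F,\ t^\top F+e^\top)\approx(F,\ v^\top),$$

where $F\in\mathbb Z_q^{\lambda\times w}$, $t\in\mathbb Z_q^\lambda$ and $v\in\mathbb Z_q^w$ are uniform, $e\sim\chi^w$, and all four are independent.

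**Condition 2 (Indistinguishability obfuscation).** There is a randomized polynomial-time algorithm $\mathcal O$ that, given $1^\lambda$ and a circuit, returns a circuit computing the same function. Moreover, $\mathcal O(\Pi)\approx\mathcal O(\Pi')$ for any two polynomial-size sequences of circuits such that $\Pi$ and $\Pi'$ have the same size and compute the same function.

Condition 1 is the assumption of Regev (2009), with a modulus that may be only slightly superpolynomial. It follows from the worst-case hardness, for quantum circuits, of approximating standard lattice problems within a factor $2^k\mathrm{poly}(\lambda)$ (Peikert et al., 2017). The notion in Condition 2 is due to Barak et al. (2012), and Jain et al. (2021) construct such an obfuscator from the subexponential hardness of well-studied problems. We use both conditions only against polynomial-size circuits.

**Proposition 5.** *Let Conditions 1 and 2 hold. There is a randomized polynomial-time algorithm that produces a circuit $D$ from $\mathrm{pk}$, with input length depending only on $\lambda$, such that the following holds. Generate a key in mode $b$, generate $D$, and let $Y_b=(\mathrm{pk},D,X_1,\ldots,X_m)$, where the $X_i$ are independent observations from the network of Proposition 4. Then $Y_0\approx Y_1$ for every polynomially bounded $m$.*

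The proof is in Section A.5. The networks do not depend on $m$, so the sample size may be any polynomial in the number of nodes.

### 4.3 Estimation of the entropy

**Theorem 1.** *Let Conditions 1 and 2 hold, and fix $\delta\in(0,1)$. For all large $n$ there are random networks $\mathcal N_0,\mathcal N_1\in\mathcal B_n$ and nonrandom integers $H_0,H_1$ such that*

*(i) $\mathcal N_b$ always has entropy $H_b$, and $H_1-H_0\ge3n^{1-\delta}$;*

*(ii) given the skeleton and polynomially many observations, polynomial-size circuits distinguish $\mathcal N_0$ from $\mathcal N_1$ with only negligible advantage.*

*Consequently, for any fixed $\varepsilon>0$, no efficient estimator $\widehat H$ satisfies*

$$\mathbb P\{|\widehat H-H(P)|\le n^{1-\delta}\}\ge 1/2+\varepsilon$$

*for all large $n$ and all networks in $\mathcal B_n$.*

Section A.6 contains the proof.

**Remark 2.** The maximum expected log-likelihood over all networks of in-degree two equals $-H(P)$. Theorem 1 therefore shows that the value of the optimal score is hard to approximate even when the model is correctly specified. In-degree two is the smallest for which this can happen, because the Chow–Liu algorithm estimates the entropy efficiently for in-degree one.

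### 4.4 Estimation of the density

An *evaluator* is a circuit that computes a nonnegative rational function $Q$ on $\{0,1\}^n$ with $\sum_xQ(x)\le1$.

**Theorem 2.** *Let Conditions 1 and 2 hold, and fix $\delta\in(0,1)$ and $c,\varepsilon>0$. No efficient estimator returns, for all large $n$ and all networks in $\mathcal B_n$, with probability at least $1/2+\varepsilon$, an evaluator $Q$ that satisfies at least one of*

$$\sum_x\min\{P(x),Q(x)\}\ge n^{-c},\qquad\qquad \sum_xP(x)\log\frac{P(x)}{Q(x)}\le n^{1-\delta}. \tag{6}$$

See Section A.7 for the proof. When $Q$ is a probability distribution, the two inequalities read $d_{\rm TV}(P,Q)\le1-n^{-c}$ and $\mathrm{KL}(P\,\|\,Q)\le n^{1-\delta}$.

**Remark 3.** (i) Theorem 2 covers networks of any in-degree with efficiently computable conditional probabilities, including autoregressive models in any order, as well as polynomial-size mixtures of these. It also covers compression. An encoder for a prefix code defines the evaluator $Q(x)=2^{-\mathrm{length}(x)}$, so no efficient procedure learns such an encoder with expected length at most $H(P)+n^{1-\delta}$.

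(ii) Flipping each gate independently with probability $2^{-n}$ changes the law of a polynomial-size sample negligibly and the entropy by $o(1)$. The lower bound for entropy estimation thus also holds for networks of full support.

(iii) The construction relies on deterministic or nearly deterministic gates, and on edges that carry no influence. It gives no lower bound for faithful networks, or for networks whose conditional probabilities are bounded below by a constant. The theorems also make no claim about estimators that return only a sampler.

## References

Abbeel, P., Koller, D. and Ng, A. Y. (2006). Learning factor graphs in polynomial time and sample complexity. *J. Mach. Learn. Res.* 7.

Agrikola, T., Couteau, G., Ishai, Y., Jarecki, S. and Sahai, A. (2020). On pseudorandom encodings. *TCC*.

Barak, B., Goldreich, O., Impagliazzo, R., Rudich, S., Sahai, A., Vadhan, S. and Yang, K. (2012). On the (im)possibility of obfuscating programs. *J. ACM* 59.

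Bhattacharyya, A., Choo, D., Gayen, S. and Myrisiotis, D. (2024a). Learnability of parameter-bounded Bayes nets. arXiv:2407.00927.

Bhattacharyya, A., Gayen, S., George John, P., Sen, S. and Vinodchandran, N. V. (2024b). Distribution learning meets graph structure sampling. arXiv:2405.07914.

Bhattacharyya, A., Gayen, S., Price, E., Tan, V. Y. F. and Vinodchandran, N. V. (2023). Near-optimal learning of tree-structured distributions by Chow and Liu. *SIAM J. Comput.* 52.

Boneh, D. and Waters, B. (2013). Constrained pseudorandom functions and their applications. *ASIACRYPT*.

Canonne, C. L., Diakonikolas, I., Kane, D. M. and Stewart, A. (2017). Testing Bayesian networks. *COLT*.

Canonne, C. L., Pote, Y., Scarlett, J. and Yang, J. Q. (2026). Entropy equivalence testing. arXiv:2605.23225.

Chickering, D. M. (1996). Learning Bayesian networks is NP-complete. In *Learning from Data: Artificial Intelligence and Statistics V*. Springer.

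Chickering, D. M., Heckerman, D. and Meek, C. (2004). Large-sample learning of Bayesian networks is NP-hard. *J. Mach. Learn. Res.* 5.

Choo, D., Yang, J. Q., Bhattacharyya, A. and Canonne, C. L. (2024). Learning bounded-degree polytrees with known skeleton. *ALT*.

Chow, C. K. and Liu, C. N. (1968). Approximating discrete probability distributions with dependence trees. *IEEE Trans. Inform. Theory* 14.

Dachman-Soled, D., Katz, J. and Rao, V. (2015). Adaptively secure, universally composable, multiparty computation in constant rounds. *TCC*.

Dasgupta, S. (1997). The sample complexity of learning fixed-structure Bayesian networks. *Mach. Learn.* 29.

Dasgupta, S. (1999). Learning polytrees. *UAI*.

Gentry, C., Peikert, C. and Vaikuntanathan, V. (2008). Trapdoors for hard lattices and new cryptographic constructions. *STOC*.

Goldreich, O., Goldwasser, S. and Micali, S. (1986). How to construct random functions. *J. ACM* 33.

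Håstad, J., Impagliazzo, R., Levin, L. A. and Luby, M. (1999). A pseudorandom generator from any one-way function. *SIAM J. Comput.* 28.

Höffgen, K.-U. (1993). Learning and robust learning of product distributions. *COLT*.

Jain, A., Lin, H. and Sahai, A. (2021). Indistinguishability obfuscation from well-founded assumptions. *STOC*.

Kearns, M., Mansour, Y., Ron, D., Rubinfeld, R., Schapire, R. E. and Sellie, L. (1994). On the learnability of discrete distributions. *STOC*.

Kolesnikov, V. and Schneider, T. (2008). Improved garbled circuit: free XOR gates and applications. *ICALP*.

Lyubashevsky, V. and Wichs, D. (2015). Simple lattice trapdoor sampling from a broad class of distributions. *PKC*.

Micciancio, D. and Peikert, C. (2012). Trapdoors for lattices: simpler, tighter, faster, smaller. *EUROCRYPT*.

Peikert, C., Regev, O. and Stephens-Davidowitz, N. (2017). Pseudorandomness of Ring-LWE for any ring and modulus. *STOC*.

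Peikert, C. and Waters, B. (2008). Lossy trapdoor functions and their applications. *STOC*.

Regev, O. (2009). On lattices, learning with errors, random linear codes, and cryptography. *J. ACM* 56.

Sahai, A. and Waters, B. (2014). How to use indistinguishability obfuscation: deniable encryption, and more. *STOC*.

---

# Supplementary material

## A Technical proofs

We use the leftover hash lemma (Håstad et al., 1999) in the following form. Let $f:\mathcal X\to\mathcal Y$ be a random function with $\mathbb P\{f(x)=f(x')\}\le1/|\mathcal Y|$ whenever $x\ne x'$. Let $X$ and $U$ be uniform on $\mathcal X$ and $\mathcal Y$, independently of $f$. Then

$$d_{\rm TV}\big((f,f(X)),(f,U)\big)\le\tfrac12\sqrt{|\mathcal Y|/|\mathcal X|}. \tag{A.1}$$

### A.1 Proof of Proposition 1

The true network is one of the candidates, so $\widetilde H\le H(P)$. The skeleton has at most $3n/2$ edges, and each node is a coin or one of at most 16 gates. Hence there are at most $2^{3n/2}17^n\le2^{6n}$ candidates. By (1), the support of a candidate with fewer than $H(P)$ coins has $P$-probability at most $1/2$. A union bound gives (i).

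Each gate involves only one closed neighbourhood, so every string in $T$ satisfies all the gates. Thus $U_T$ is $P$ conditioned on $T$, and $d_{\rm TV}(P,U_T)=1-P(T)$. There are at most $16n$ pairs consisting of a closed neighbourhood and a pattern on it. A pattern of probability $\pi$ contributes at most $\pi(1-\pi)^m\le1/m$ to $\mathbb E\{1-P(T)\}$. This gives (ii). $\square$

### A.2 Proof of Proposition 2

Take a separate circuit for each rule. By inserting copy gates, arrange that every vertex has either two in-edges and at most one out-edge, or at most one in-edge and at most two out-edges. Arrange also that each output bit is carried by its own copy gate with no out-edge, which we call an output vertex.

For each bit of each register, create a path. It has one spare vertex, and one vertex for each input or output vertex of a circuit that refers to this bit. Join each such circuit vertex to its own vertex on the path. The resulting undirected graph is $\Gamma$, and its maximum degree is at most three.

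Given the register values, $\Phi$ assigns to each path vertex the corresponding register bit. It assigns to each circuit vertex the value obtained by evaluating that circuit on the register values.

Now fix a schedule, and call a rule *used* if the schedule applies it. Choose a root on each path. If the register is filled by a rule, the root is the vertex joined to the output of that rule. Otherwise the root is the spare vertex. Orient the edges as follows.

- Circuit edges keep their directions, and path edges point away from the root.
- An edge between a path and an input vertex points to the input vertex.
- An edge between a path and an output vertex points to the path if the rule is used, and to the output vertex otherwise.

A spare vertex that is a root is a coin or the constant zero, as the schedule prescribes. Every other path vertex, and every input vertex, copies its unique parent. The remaining circuit vertices compute their gates. In particular, an output vertex of an unused rule has two parents and ignores the one on the path. All in-degrees are at most two.

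To obtain a topological order, go through the registers in the order of the schedule. For each register, list its used circuit, if there is one, and then its paths from the roots outwards. List the unused circuits last. Hence the orientation is acyclic. By induction along this order, the node values are given by $\Phi$. $\square$

### A.3 Proof of Proposition 3

Let $\mu_s$ be the law of $x$ when $M=(M_0,\ldots,M_L)$ is drawn as in step 1, the $d_l$ are independent fair bits, and $K_l=M_l-d_ls_l$. Given the $d_l$, each entry of each $M_l$ is shifted by at most one. Therefore

$$d_{\rm TV}(\mu,\mu_s)\le\epsilon_1:=(L+1)N/B.$$

At a total cost of $2\epsilon_1$, we may assume that $x\sim\mu_s$.

In both modes $\overline y_l=\overline As_l$, so $\overline u=\overline A\sum_lM_l+Gd$. For fixed $(M,d_0)$, this is a bijection between $d$ and $\overline u$. Hence $\overline u$ is uniform and independent of $(M,d_0)$, and $d$ is given by step 2.

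In mode 0 we also have $\underline R=\underline A\sum_lM_l$. For fixed $M$, the map $(d,d_0)\mapsto u$ is then a bijection, whose inverse is given by steps 2 and 3. Thus $u$ is independent of $M$, and $(u,x)$ has the same law as $(u,x')$.

In mode 1, the procedure $\mathrm{Inv}_1$ reads only $\overline u$ and draws $(M,d_0)$ afresh. Hence $(\overline u,x)$ has the same law as $(\overline u,x')$. It remains to show that $\underline u$ is almost always a fixed function of $\overline u$. By (2) and (3),

$$\underline R+d_0q/2=t^\top\overline u+\sum_{l=0}^L(e^\top K_l+d_le_l')\pmod q.$$

The entries of $K_l$ have integer representatives in $[-1,B-1]$. So the sum on the right has a representative of absolute value at most $\eta=(L+1)(NB+1)\lambda$.

Now $\underline u=\operatorname{msb}(\underline R+d_0q/2)$. Also, $t^\top\overline u$ is uniform on $\mathbb Z_q$ because $t$ has an odd entry. A shift of size at most $\eta$ can change the leading bit of at most $4\eta$ residues. Consequently

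$$\mathbb P\{\underline u\ne\operatorname{msb}(t^\top\overline u)\}\le\epsilon_2:=4\eta/q.$$

After replacing $\underline u$ by $\operatorname{msb}(t^\top\overline u)$, the pairs $(u,x)$ and $(u,x')$ have the same law.

The proposition follows with $\epsilon=2\epsilon_1+2\epsilon_2$. This is at most $\mathrm{poly}(\lambda)2^{-k/2}$, which is negligible. $\square$

### A.4 Proof of Proposition 4

Call a row $i$ *exact* if $i\le\lambda$, or if $i=\lambda+1$ and $b=0$. For an exact row, $(As_l)_i=y_{l,i}$ for all $l$. Fix $l$ and an exact row $i$, and consider the integers

$$\sigma_r=\sum_{r'\le r}c_{r'}s_{l,j(r')},\qquad 0\le r\le kN.$$

Then $\sigma_0=0$ and $\sigma_{kN}\equiv y_{l,i}\pmod q$. For $r\ge1$, both $q$ and all the terms after the $r$th are divisible by $2^{p(r)}$. Hence $\sigma_r\equiv y_{l,i}\pmod{2^{p(r)}}$. Moreover,

$$0\le\sigma_r\le N(1+2+\cdots+2^{p(r)})<2N\cdot2^{p(r)}.$$

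Therefore $\sigma_r\bmod q$ belongs to $\Sigma_r$ for every $r$. Reading $\sigma_r$ modulo $q$, the following is a valid schedule.

1. Fill $\tau$ with coins. For each $(l,j)$, fill the lowest $\lfloor k/2\rfloor$ bits of $V^l_{j,s_{l,j}}$ with coins and the others with zeros, and call this value $M_{l,j}$. If $b=1$, fill $d_0$ with a coin.
2. Compute $u$ by (R1).
3. For each $l$ and each exact row $i$, compute $W^{l,i}_{r,\sigma_r}$ for $r=0,\ldots,kN$ by (R3), taking $z=s_{l,j(r)}$ when $r\ge1$.
4. Compute $d$ by (R5). If $b=0$, compute $d_0$ by (R6). These rules read only $u$ and registers filled in step 3.
5. Compute the remaining $V$ registers by (R2), and then the remaining $W$ registers by (R4).

After step 3 we have $W^{l,i}_{r,\sigma_r}=\sum_{r'\le r}c_{r'}M_{l,j(r')}$. In particular, $W^{l,i}_{kN,y_{l,i}}=(AM_l)_i$ for every exact row. So $d$ and $d_0$ are obtained exactly as in $\mathrm{Inv}_b(u)$.

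Put $K_l=M_l-d_ls_l$, so that $x=(K_l,d_l)_{l=0}^L$ is the output of $\mathrm{Inv}_b(u)$. Substituting $M_l=K_l+d_ls_l$ shows that the $V$ and $W$ registers filled in steps 1 and 3 satisfy (4). Those filled in step 5 satisfy (4) by (R2) and (R4).

Thus every register value is given by a function of $(\tau,x)$ that is specified by $(\mathrm{pk},D)$ alone. Let $\Gamma$ and $\Phi$ be as in Proposition 2, and let $\Psi$ be the composition of this function with $\Phi$. Counting the coins in step 1 and applying (1) gives (5). $\square$

### A.5 Proof of Proposition 5

We need two lemmas, which are proved in Section A.8.

**Lemma 1.** *Under Condition 1, $\mathrm{pk}\approx U$ in each mode, where $U$ is a uniformly random public key.*

**Lemma 2.** *Let Conditions 1 and 2 hold. There is a randomized polynomial-time algorithm that takes $1^\lambda$ and a circuit $C:\{0,1\}^\rho\to\{0,1\}^\nu$, and returns a circuit $D$ and a randomized circuit $\mathrm{Enc}$. The input length of $D$ depends only on $(\lambda,\rho,\nu)$. For every polynomial-size sequence of circuits $C$ and every polynomially bounded $m$,*

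$$\big(D,(\tau_i,D(\tau_i))_{i\le m}\big)\approx\big(D,(\mathrm{Enc}(u_i),u_i)_{i\le m}\big),$$

*where the $\tau_i$ are independent and uniform, and the $u_i$ are outputs of $C$ on independent uniform inputs.*

Lemma 2 is a version of a known result. It rests on the hidden trigger technique of Sahai and Waters (2014), as developed by Dachman-Soled et al. (2015) and Agrikola et al. (2020). We include a proof of the form needed here.

Let $C$ be a circuit that draws $x\sim\mu$ and returns $h(x)$. It can be built from $\mathrm{pk}$, and it has $\rho=(L+1)(N\lfloor k/2\rfloor+1)$ and $\nu=L+1$. Obtain $(D,\mathrm{Enc})$ from Lemma 2.

By Proposition 4, $Y_b$ is obtained from the first tuple below by an efficient map that does not depend on $b$. We claim that

$$\begin{aligned}
\big(\mathrm{pk},D,(\tau_i,\mathrm{Inv}_b(D(\tau_i)))_{i\le m}\big)
&\approx\big(\mathrm{pk},D,(\mathrm{Enc}(u_i),\mathrm{Inv}_b(u_i))_{i\le m}\big)\\
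&\approx\big(\mathrm{pk},D,(\mathrm{Enc}(h(x_i)),x_i)_{i\le m}\big),
\end{aligned}$$

where the $x_i$ are independent with law $\mu$.

For the first relation, take a distinguisher and fix, for each $\lambda$, the public key and the vectors $s_l$ that maximize its advantage. Then $\mathrm{Inv}_b$ is a polynomial-size randomized circuit, and Lemma 2 applies. For the second relation, Proposition 3 bounds the total variation distance by $m\epsilon(\lambda)+2^{-\lambda}$. The last term accounts for the event that $t$ has no odd entry.

The final tuple is generated from $\mathrm{pk}$ by a polynomial-time algorithm that uses neither $b$ nor any secret part of the key. By Lemma 1, its distributions in the two modes are indistinguishable. Hence $Y_0\approx Y_1$. $\square$

### A.6 Proof of Theorem 1

Choose an integer $a$ such that the networks of Proposition 5 have at most $\lambda^a$ nodes for all large $\lambda$. Given $n$, put

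$$\lambda=\lfloor(n^\delta/4)^{1/a}\rfloor,\qquad J=\lfloor n/\lambda^a\rfloor\ge4n^{1-\delta}-1\ge3n^{1-\delta}.$$

Generate one network in mode $b$. Let $\mathcal N_b$ consist of $J$ disjoint copies of it, padded to $n$ nodes with isolated constant gates. By (5), its entropy is $H_b=J(H_*+b)$, where $H_*$ depends only on $\lambda$. This proves (i).

The skeleton of $\mathcal N_b$ is computed from $(\mathrm{pk},D)$ in the same way for both values of $b$. A sample of size $m$ from $\mathcal N_b$ amounts to a sample of size $mJ$ from one copy. Since $n$ and $\lambda$ are polynomially related, (ii) follows from Proposition 5.

Finally, suppose that an estimator $\widehat H$ as in the statement exists. The test $\widehat H>(H_0+H_1)/2$ identifies $b$ with probability at least $1/2+\varepsilon$ in each mode. Its advantage is at least $2\varepsilon$, which contradicts (ii). $\square$

### A.7 Proof of Theorem 2

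Suppose that such an estimator exists, and condition on an output $Q$ that is an evaluator satisfying one of the inequalities in (6). For $X\sim P$, put $Z=\log\{P(X)/Q(X)\}$, and let $\Delta=n^{1-\delta/2}$. Since $\mathbb E\,2^{-Z}\le1$, Markov's inequality gives

$$\mathbb P(Z<-z)\le2^{-z},\qquad z\ge0. \tag{A.2}$$

The first inequality in (6) implies

$$n^{-c}\le\mathbb E\min\{1,2^{-Z}\}\le\mathbb P(Z\le\Delta)+2^{-\Delta}.$$

The second inequality, together with (A.2), implies $\mathbb E\max\{Z,0\}\le n^{1-\delta}+2$, and hence $\mathbb P(Z>\Delta)\le(n^{1-\delta}+2)/\Delta$. In either case, $\mathbb P(Z\le\Delta)\ge n^{-c}/2$ for all large $n$.

Draw $m'=\lceil n^{c+1}\rceil$ fresh observations $X_i'$, with corresponding values $Z_i$, and put $\widehat H=\min_i\{-\log Q(X_i')\}$. By (1), $\widehat H-H(P)=\min_iZ_i$. Therefore

$$\mathbb P\{|\widehat H-H(P)|>\Delta\}\le m'2^{-\Delta}+(1-n^{-c}/2)^{m'}\to0.$$

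Rounding $\widehat H$ to an integer gives an efficient estimator. For large $n$, its error is at most $n^{1-\delta/3}$ with probability at least $1/2+\varepsilon/2$. This contradicts Theorem 1. $\square$

### A.8 Proofs of auxiliary lemmas

#### A.8.1 Proof of Lemma 1

If $s\ne s'$ are in $\{0,1\}^N$, then $s-s'$ has an entry equal to $\pm1$. So $A(s-s')$ is uniform when $A$ is uniform, and (A.1) applies to the map $s\mapsto As$. Since $q^{\lambda+1}/2^N=2^{-2\lambda}$, replacing the $y_l$ one at a time shows that a key of mode 0 is within total variation distance $(L+1)2^{-\lambda}$ of uniform.

In mode 1, the last row depends on the $s_l$ only through the $\overline y_l$. By the same argument, we may replace the $\overline y_l$ by independent uniform vectors at negligible cost. Then

$$F=(\overline A,\ \overline y_0,\ \overline y_1+g_1,\ \ldots,\ \overline y_L+g_L)$$

is a uniform matrix, and (3) states that

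$$(\underline A,\ \underline y_0-q/2,\ \underline y_1,\ \ldots,\ \underline y_L)=t^\top F+(e^\top,e_0',\ldots,e_L').$$

By Condition 1, this row may be replaced by an independent uniform row. The key is then uniform. $\square$

#### A.8.2 Proof of Lemma 2

Condition 1 implies that one-way functions exist. Hence puncturable pseudorandom functions exist for all polynomial input and output lengths (Goldreich et al., 1986; Boneh and Waters, 2013; see also Sahai and Waters, 2014). Such a function $F$ has the following two properties. From its key and a set $S$ of at most two inputs, one can compute a *punctured key* that evaluates $F$ outside $S$. If $S$ is chosen independently of the key, then the values of $F$ on $S$ are indistinguishable from uniform given the punctured key.

We add to each such function an independent uniform affine map over $\mathbb F_2$, and include this map in all keys. This preserves both properties and makes the values of the function uniform and pairwise independent.

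*Construction.* Put $\ell=\nu+\lambda$ and $\ell'=2\ell+\rho+2\lambda$. Take independent functions

$$F_1:\{0,1\}^{\ell'+\ell}\to\{0,1\}^\rho,\qquad F_2:\{0,1\}^\ell\to\{0,1\}^{\ell'},\qquad F_3:\{0,1\}^{\ell'}\to\{0,1\}^\ell.$$

On input $\tau=(\alpha,\beta)\in\{0,1\}^{\ell'}\times\{0,1\}^\ell$, the circuit $\Pi$ computes $w=\beta\oplus F_3(\alpha)$. If $F_2(w)=\alpha$, it returns the first $\nu$ bits of $w$. Otherwise it returns $C(F_1(\tau))$. Let $D=\mathcal O(\Pi)$, where $\Pi$ and the circuit $\Pi'$ below are padded to a common size.

To compute $\mathrm{Enc}(u)$, draw $\xi$ uniformly from $\{0,1\}^\lambda$, put $w=(u,\xi)$ and $\alpha=F_2(w)$, and return $(\alpha,\,w\oplus F_3(\alpha))$.

*Reduction to one pair.* Let $\mathcal L$ be a list of at most $m$ pairs $(\mathrm{Enc}(u_j),u_j)$, generated with fresh randomness. Pairs of the form $(\tau,D(\tau))$ can be generated from $D$. By replacing one pair at a time, it therefore suffices to prove

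$$(D,\tau_0,D(\tau_0),\mathcal L)\approx(D,\mathrm{Enc}(u'),u',\mathcal L), \tag{A.3}$$

where $\tau_0$ is uniform and $u'$ is a fresh output of $C$. We consider five experiments, each producing a tuple $(D,\tau_0,\tau_1,u,\mathcal L)$.

*Experiment 0.* Generate $D$ and $\mathcal L$ as above. Draw $\tau_0=(\alpha_0,\beta_0)$ and $\xi$ uniformly, and put

$$u=C(F_1(\tau_0)),\quad w_1=(u,\xi),\quad\alpha_1=F_2(w_1),\quad\beta_1=w_1\oplus F_3(\alpha_1),\quad\tau_1=(\alpha_1,\beta_1).$$

Let $E$ be the event that $F_2$ is injective and $\alpha_0$ is outside its range. By pairwise independence, $\mathbb P(E^c)\le2^{2\ell-\ell'}+2^{\ell-\ell'}$, which is negligible. On $E$ we have $\Pi(\tau_0)=\Pi(\tau_1)=u$.

*Experiment 1.* Puncture $F_1$ at $\{\tau_0,\tau_1\}$, $F_2$ at $\{w_1\}$, and $F_3$ at $\{\alpha_0,\alpha_1\}$. All sets are stored in sorted order. Let $D=\mathcal O(\Pi')$, where $\Pi'$ acts on $\tau=(\alpha,\beta)$ as follows.

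1. If $\tau\in\{\tau_0,\tau_1\}$, return $u$.
2. If $\alpha\notin\{\alpha_0,\alpha_1\}$, compute $w=\beta\oplus F_3(\alpha)$. If, in addition, $w\ne w_1$ and $F_2(w)=\alpha$, return the first $\nu$ bits of $w$.
3. In all other cases, return $C(F_1(\tau))$.

This circuit needs only the punctured keys. Compute $\mathcal L$ from the punctured keys as well, writing a failure symbol if a punctured point is needed.

On $E$, the circuits $\Pi$ and $\Pi'$ compute the same function. They agree at $\tau_0$ and $\tau_1$. At any other input, it is enough to check that the test $F_2(w)=\alpha$ in $\Pi$ fails in each case where $\Pi'$ omits it.

- If $\alpha=\alpha_0$, it fails because $\alpha_0$ is outside the range of $F_2$.
- If $\alpha=\alpha_1$ and $\beta\ne\beta_1$, then $w\ne w_1$, and it fails by injectivity.
- If $\alpha\notin\{\alpha_0,\alpha_1\}$ and $w=w_1$, it fails because $F_2(w_1)=\alpha_1$.

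Also on $E$, a failure in $\mathcal L$ requires one of its strings $w$ to equal $w_1$, which has probability at most $m2^{-\lambda}$. By Condition 2, Experiments 0 and 1 are indistinguishable.

*Experiment 2.* Replace $\alpha_1=F_2(w_1)$ by a uniform string. The point $w_1$ is independent of the key of $F_2$, and only the punctured key of $F_2$ is used elsewhere. So this change is indistinguishable.

*Experiment 3.* Replace $F_3(\alpha_1)$ by a uniform string. This change is indistinguishable for the same reason, since $\{\alpha_0,\alpha_1\}$ is independent of the key of $F_3$. Now $\tau_0$ and $\tau_1$ are independent and uniform, and they are independent of $\xi$ and of all three keys.

*Experiment 4.* Replace $F_1(\tau_0)$ by a uniform string in the definition of $u$. This change is indistinguishable because $\{\tau_0,\tau_1\}$ is now independent of the key of $F_1$.

In Experiment 4, the triple $(D,u,\mathcal L)$ depends on $\tau_0$ and $\tau_1$ only through the unordered pair. So the law of the tuple is unchanged when $\tau_0$ and $\tau_1$ are exchanged. It follows that, in Experiment 0,

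$$(D,\tau_0,u,\mathcal L)\approx(D,\tau_1,u,\mathcal L).$$

On $E$, the left side equals the left side of (A.3). On the right side $\tau_1=\mathrm{Enc}(u)$, and $\tau_0$ enters only through $F_1(\tau_0)$. By (A.1), jointly with the keys, $F_1(\tau_0)$ is within total variation distance $2^{-\lambda}$ of an independent uniform string. Replacing it by such a string yields the right side of (A.3). This proves (A.3), and hence Lemma 2. $\square$
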